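\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\def\ba{{\bf a}}\def\bb{{\bf b}}\def\bc{{\bf c}}\def\bh{{\bf h}}
\def\bm{{\bf m}}\def\bn{{\bf n}}\def\bp{{\bf p}}\def\bu{{\bf u}}
\def\bv{{\bf v}}\def\bw{{\bf w}}\def\bx{{\bf x}}\def\by{{\bf y}}
\def\bz{{\bf z}}\def\bL{{\bf L}}
\def\cE{\mathcal E}\def\cT{\mathcal T}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cC{\mathcal C}
\def\R{\mathbb R}\def\X{\mathbb X}
\def\PT{\Pi_{\cT}}\def\PN{\Pi_{\cN}}
\def\re{\mathrm e}\def\ri{\mathrm i}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\tr}{tr}
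\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Anticipation turns swarms into mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behavior of agents which interact through an attractive-repulsive potential evaluated at their anticipated positions $\bx+\tau\bv$. In simulations such agents form rotating crystals whose energy decays like $1/t$. An upper bound of this order was known for two planar agents near equilibrium. We treat any number of agents and data of any size. For confining potentials and for potentials with integrable force tails, all velocities converge. For analytic potentials, the energy of every cohesive swarm exceeds its limit by at most $(R^2+o(1))/(4\tau t)$, where $R$ is the radius of gyration, and this constant is sharp. For generic potentials, almost every cohesive swarm converges in shape to a local minimizer and rotates as a rigid body. In two and three dimensions its angular speed is asymptotic to $(2\tau t)^{-1/2}$, whatever the potential, the data and the number of agents. In three dimensions it selects an axis of maximal inertia.
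\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

Let $N$ agents in $\R^d$ move according to
\begin{equation}\tag{AT}\label{eq:AT}
\left\{\begin{aligned}
\dot\bx_i&=\bv_i,\\
\dot\bv_i&=-\frac1N\sum_{j\ne i}\nabla U(|\by_i-\by_j|),\qquad \by_i:=\bx_i+\tau\bv_i,
\end{aligned}\right.\qquad i=1,\dots,N.
\end{equation}
The forces are computed from the positions $\by_i$ which the agents expect to occupy a time $\tau>0$ later. We write $\langle\bx,\bx'\rangle=\frac1N\sum_i\bx_i\cdot\bx_i'$, denote the norm by $\|\cdot\|$, and take gradients with respect to this inner product. Then \eqref{eq:AT} reads
\begin{equation}\label{eq:yv}
\dot\by=\bv-\tau\nabla H(\by),\qquad\dot\bv=-\nabla H(\by),\qquad H(\by):=\frac1{N^2}\sum_{i<j}U(|\by_i-\by_j|),
\end{equation}
and the \emph{anticipated energy} obeys
\begin{equation}\label{eq:energy}
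\ddt\cE=-\tau\|\dot\bv\|^2,\qquad\cE:=\tfrac12\|\bv\|^2+H(\by).
\end{equation}
The mean velocity $\overline\bv$ is constant, and the center of mass $\overline\bx(t)$ moves along a line.

The model is due to Gerlee, Tunstr{\o}m, Lundh and Wennberg \cite{GTLW}. They found \eqref{eq:energy}, and they observed numerically that with an attractive-repulsive potential a disordered planar swarm turns into a \emph{mill}: a crystal which rotates rigidly, with kinetic energy of order $1/t$. No self-propulsion or alignment rule is involved. They supported the rate by formal computations, for symmetric rings and for motion along a curved valley.

The rigorous theory was begun by Shu and Tadmor \cite{ST}, who read \eqref{eq:AT} as a Cucker-Smale system \cite{CS} with communication matrix $\tau D^2U$. They proved alignment and collapse to a point for classes of convex and of purely attractive potentials. For attractive-repulsive potentials they proved $|\bv_1-\bv_2|\lesssim t^{-1/2}$ when $N=d=2$ and the data are close to equilibrium. They named two obstacles to going further: the landscape of $H$ is complicated, and the dissipation is too weak to control the energy linearly. We know of no later result for $N>2$. In particular, the theory of alignment with potential forces, e.g., \cite{ShT,CCKT}, relies on nonnegative communication, whereas $D^2U$ is indefinite.

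The purpose of this paper is to prove the picture of \cite{GTLW} for arbitrary $N$ and large data. In the plane $\R^2=\mathbb C$ the outcome is a single formula. For a generic confining attractive-repulsive potential, almost every solution satisfies
\[
\bx_j(t)=\overline\bx(t)+\re^{\pm\ri\sqrt{2t/\tau}}\,\bp_j+o(1),\qquad j=1,\dots,N,
\]
where $\bp$ is a local minimizer of $H$.

\subsection{Alignment for general potentials}
The following assumption is in force throughout.

\begin{assumption}[{\bf Admissible potentials}]\label{ass:adm}
The potential $U\in C^2(0,\infty)$ is bounded below. It has either a \emph{smooth core}, $U(|\cdot|)\in C^2(\R^d)$, or a \emph{repulsive core}, $\limsup_{r\to0}U'(r)<0$.
\end{assumption}

This includes Lennard-Jones potentials, Coulomb repulsion with power-law attraction, and the Morse potential $C_r\re^{-r/l_r}-C_a\re^{-r/l_a}$, $C_r/l_r>C_a/l_a$, used in \cite{GTLW}. A \emph{solution} means a classical solution on $[0,\infty)$, with distinct $\by_i$ if the core is repulsive. By \eqref{eq:energy}, every local solution is global when the core is smooth or $U(0+)=\infty$. For the Morse potential and $d\ge2$ this is true for almost all data, see Remark \ref{rem:cusp}.

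A solution is \emph{cohesive} if $\sup_t\max_{i,j}|\bx_i(t)-\bx_j(t)|<\infty$. By \eqref{eq:energy} this happens whenever $\frac12\|\bv-\overline\bv\|^2+H(\by)$ falls below $\liminf_{\operatorname{diam}\by\to\infty}H(\by)$. In particular, \emph{every} solution is cohesive if $U$ is \emph{confining}, by which we mean $U(r)\to\infty$ as $r\to\infty$.

\begin{theorem}[{\bf Velocities converge}]\label{thm:align}
Let $N$, $d$ and $\tau>0$ be arbitrary.
\begin{enumerate}
\item[(a)] Every cohesive solution of \eqref{eq:AT} satisfies $\bv_i(t)\to\overline\bv$ for all $i$, and $\nabla H(\by(t))\to0$.
\item[(b)] Suppose that $|U'(r)|\le g(r)$ for $r\ge1$, where $g$ is nonincreasing and integrable. Then for every solution, cohesive or not, each $\bv_i(t)$ has a limit as $t\to\infty$.
\end{enumerate}
\end{theorem}

Thus a swarm governed by the Morse or Lennard-Jones potential always resolves into groups with a common limiting velocity. The proof is given in section \ref{sec:align}.

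\subsection{The $1/t$ law}
We call $U$ \emph{analytic} if it is real-analytic on $(0,\infty)$ and, in the case of a smooth core, $U(|\cdot|)$ is real-analytic on $\R^d$. Put $\cE_\infty:=\lim_{t\to\infty}\cE(t)$.

\begin{theorem}[{\bf Energy decay with a sharp constant}]\label{thm:rate}
Consider a cohesive solution of \eqref{eq:AT} with an analytic potential, and let $R:=\limsup_{t\to\infty}\|\bx(t)-\overline\bx(t)\|$. Then
\begin{equation}\label{eq:rate}
\limsup_{t\to\infty}\,t\big(\cE(t)-\cE_\infty\big)\le\frac{R^2}{4\tau},\qquad
\limsup_{T\to\infty}\int_T^{2T}\|\bv-\overline\bv\|^2\rd t\le\frac{R^2}{2\tau}\ln2 .
\end{equation}
If all limit points of $\bx(t)-\overline\bx(t)$ are local minimizers of $H$, then also $\limsup t\|\bv-\overline\bv\|^2\le R^2/(2\tau)$.
\end{theorem}

Nothing is assumed about the critical points of $H$, which may be degenerate or form continua. The planar mills of Theorem \ref{thm:mill} give equality in \eqref{eq:rate}. The proof, in section \ref{sec:rate}, combines the virial identity with the {\L}ojasiewicz inequality.

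\begin{remark}[{\bf Hessian damping}]
With an added friction $-\gamma\bv$, systems like \eqref{eq:yv} are studied in optimization under the name of Hessian-driven damping \cite{AABR,MFO}. For $\gamma>0$ the {\L}ojasiewicz inequality is used, as in \cite{HJ}, to prove that bounded trajectories have finite length. Here $\gamma=0$ and that conclusion is false: a mill travels a distance of order $\sqrt t$.
\end{remark}

\subsection{Crystallization and milling}
We come to the main result. Define $\phi$ by $\phi(r^2)=U'(r)/r$. We call $U$ \emph{smooth} if $\phi$ is $C^\infty$ on its domain, which is $[0,\infty)$ for a smooth core and $(0,\infty)$ for a repulsive one. We call $U$ \emph{attractive-repulsive} if, for some $r_0>0$,
\begin{equation}\label{eq:well}
\phi(s)<0\ \text{ for }s<r_0^2,\qquad\phi(s)>0\ \text{ for }s>r_0^2.
\end{equation}
Let $\X=\{\by:\sum_i\by_i=0\}$. Matrices act on $\X$ agent by agent. An \emph{equilibrium} is a critical point $\bp\in\X$ of $H$, without collisions if the core is repulsive. Its Hessian $D^2H(\bp)$ vanishes on the space of infinitesimal rotations,
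\[
\cT_\bp:=\{\Omega\bp:\Omega\in\mathfrak{so}(d)\},\qquad\cN_\bp:=\X\cap\cT_\bp^\perp.
\]
We say that $\bp$ is \emph{unstable} if $D^2H(\bp)$ has a negative eigenvalue. We say that $\bp$ is a \emph{crystal} if the $\bp_i$ span $\R^d$ and $D^2H(\bp)$ is positive definite on $\cN_\bp$. No lattice structure is implied.

\begin{assumption}[{\bf Nondegenerate potentials}]\label{ass:nd}
The potential is smooth, there are at most countably many equilibria up to congruence, and each of them is either unstable or a crystal.
\end{assumption}

\begin{theorem}[{\bf Almost every cohesive swarm mills}]\label{thm:mill}
Let $N>d\ge2$ and let $U$ satisfy Assumption \ref{ass:nd}. Outside a set of initial data of Lebesgue measure zero, every cohesive solution of \eqref{eq:AT} behaves as follows as $t\to\infty$.
\begin{enumerate}
\item[(a)] There are a crystal $\bp$, rotations $Q(t)$ and antisymmetric matrices $W(t)$ such that
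\[
\bx_j-\overline\bx=Q(t)\bp_j+O(t^{-1}),\qquad\bv_j-\overline\bv=W(t)(\bx_j-\overline\bx)+O(t^{-1}),
\]
and $c/t\le\|\bv-\overline\bv\|^2\le C/t$ for some $c,C>0$.
\item[(b)] If $d=2$, then for one choice of sign and a suitable orientation of $\bp$,
\[
\bx_j-\overline\bx=\re^{\pm\ri\sqrt{2t/\tau}}\,\bp_j+O\Big(\frac{\ln t}{\sqrt t}\Big),\qquad
\bv_j-\overline\bv=\frac{\pm\ri}{\sqrt{2\tau t}}(\bx_j-\overline\bx)+O\Big(\frac1t\Big).
\]
\item[(c)] If $d=3$, there is a fixed unit vector $\bn$ such that
\[
\bv_j-\overline\bv=\frac1{\sqrt{2\tau t}}\,\bn\times(\bx_j-\overline\bx)+o(t^{-1/2}),\qquad
\frac1N\sum_j|\bn\times(\bx_j-\overline\bx)|^2\to I_{\max},
\]
where $I_{\max}$ is the largest principal moment of inertia of $\bp$.
\end{enumerate}
\end{theorem}

Assumption \ref{ass:nd} holds for generic attractive-repulsive potentials, in the following sense. Fix a smooth potential $U_0$ and a smooth weight $\chi>0$ on $[0,\infty)$. For a polynomial $P$, let $U_P$ be the potential with $\phi_P=\phi_0+\chi P$.

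\begin{proposition}[{\bf Nondegeneracy is generic}]\label{prop:generic}
Let $N>d\ge2$. For Lebesgue-almost every polynomial $P$ of degree less than $N(N-1)$, if $U_P$ is attractive-repulsive then it satisfies Assumption \ref{ass:nd}.
\end{proposition}

If $U_0$ is attractive-repulsive with $U_0''(r_0)>0$ and $\chi$ decays fast enough, then $U_P$ is admissible and attractive-repulsive for all small $P$, and it is confining if $U_0$ is. For the examples listed after Assumption \ref{ass:adm} one can take $\chi(s)=\re^{-s}$, which also preserves analyticity.

The proposition is proved in section \ref{sec:generic}. The proof of Theorem \ref{thm:mill} has three steps.

\noindent{\bf (i)} By Theorem \ref{thm:align} the swarm approaches the orbit of a single equilibrium. In a frame which turns with the swarm this orbit becomes a fixed point, and unstable equilibria attract only null sets.

\noindent{\bf (ii)} Near a crystal the vibrations die out exponentially. What remains is Euler's equation for a free rigid body with an explicit cubic damping. The elastic constants of the crystal cancel from this damping, which explains why the angular speed is universal. These two steps occupy section \ref{sec:rigid}.

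\noindent{\bf (iii)} In section \ref{sec:mill} we analyze the damped Euler equation. In three dimensions the ratio of kinetic energy to squared angular momentum decreases up to an integrable error, and a volume estimate excludes the two other principal axes.

\begin{remark}[{\bf The major axis}]
Part (c) recalls the major-axis rule for bodies with internal dissipation, e.g., \cite{DGMZ}. That rule rests on conservation of angular momentum. In \eqref{eq:AT} the angular momentum tends to zero together with the energy, and the axis is selected by the particular form of the damping.
\end{remark}

\begin{remark}[{\bf What is not claimed}]
We do not verify Assumption \ref{ass:nd} for a prescribed potential and all $N$. This can be hard: for $U=r^2/2+1/r$ the equilibria are the equal-mass central configurations of celestial mechanics. Theorems \ref{thm:align} and \ref{thm:rate} do not need it. For solutions which are not cohesive, we prove only Theorem \ref{thm:align}(b). The error terms in Theorem \ref{thm:mill} depend on the solution.
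\end{remark}

\subsection{Large crowds}
Alignment itself survives the passage to the hydrodynamic model of \cite{ST},
\begin{equation}\label{eq:hydro}
\rho_t+\nabla\cdot(\rho\bu)=0,\qquad\bu_t+\bu\cdot\nabla\bu=-\int\nabla U(|\bx^\tau-\bz^\tau|)\rd\rho(\bz),\qquad\bx^\tau:=\bx+\tau\bu(t,\bx).
\end{equation}
It was shown in \cite{ST} that smooth solutions flock, at a sub-exponential rate, if $U'(r)/r\gtrsim(1+r)^{-\beta}$ with $\beta<1/3$. In section \ref{sec:hydro} we prove that confinement alone implies alignment.

\begin{theorem}[{\bf Hydrodynamic alignment for confining potentials}]\label{thm:hydro}
Let $U$ be confining with a smooth core. Let $(\rho,\bu)$ be a global smooth solution of \eqref{eq:hydro} with unit mass, support bounded on bounded time intervals, and mean velocity $\overline\bu$. Then $\int|\bu-\overline\bu|^q\rd\rho\to0$ for $1\le q<2$. If $U(r)\ge ar^2-b$ with $a,b>0$, this also holds for $q=2$, and
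\begin{equation}\label{eq:L4}
\int_0^\infty\Big(\int|\bu-\overline\bu|^2\rd\rho\Big)^2\rd t\le C\big(a,b,\tau,\cE(0)\big).
\end{equation}
In that case the same bound holds for $\int_0^\infty\|\bv-\overline\bv\|^4\rd t$ in \eqref{eq:AT}, uniformly in $N$.
\end{theorem}

\section{Convergence of velocities}\label{sec:align}

By Galilean invariance we assume from now on that $\overline\bx=\overline\bv=0$, so that $\bx,\by,\bv\in\X$. Since $H$ is bounded below, \eqref{eq:energy} shows that $\bv$ is bounded and that
\begin{equation}\label{eq:e}
e(t):=\cE(t)-\cE_\infty=\tau\int_t^\infty\|\dot\bv\|^2\longrightarrow0.
\end{equation}
We write $r_{ij}=|\by_i-\by_j|$. The following lemma contains Theorem \ref{thm:align}(a).

\begin{lemma}[{\bf Limit set of a cohesive solution}]\label{lem:limit}
Along a cohesive solution, $\bv\to0$ and $\nabla H(\by)\to0$. The set $\Gamma$ of limit points of $\by(t)$ is a compact connected set of equilibria, on which $H=\cE_\infty$.
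\end{lemma}

\begin{proof}
For every $\ell>0$, Taylor's formula and Cauchy-Schwarz give
\begin{equation}\label{eq:taylor}
\ell\|\bv(t)\|\le\|\bx(t)\|+\|\bx(t+\ell)\|+\ell^{3/2}\Big(\int_t^\infty\|\dot\bv\|^2\Big)^{1/2}.
\end{equation}
Letting $t\to\infty$ and then $\ell\to\infty$, we get $\bv\to0$. Hence $H(\by(t))\to\cE_\infty$.

Suppose that the core is repulsive, and fix a ball containing $\by(t)$ for all $t$. We claim that for some $\delta>0$, on this ball,
\begin{equation}\label{eq:core}
0<\min_{i\ne j}r_{ij}\le2\delta\quad\Longrightarrow\quad\|\nabla H(\by)\|\ge\delta.
\end{equation}
Otherwise there is a convergent sequence of configurations along which $\nabla H\to0$, and whose limit has a collision. Let $\cC$, $|\cC|\ge2$, be a maximal set of agents which coincide in the limit. Let $\bc$ be its barycenter and $D\to0$ its diameter along the sequence. Since $\sum_{i\in\cC}(\by_i-\bc)=0$,
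\[
\begin{split}
N\sum_{i\in\cC}(\nabla H)_i\cdot(\by_i-\bc)={}&\sum_{i,j\in\cC,\ i<j}U'(r_{ij})r_{ij}\\
&+\sum_{i\in\cC,\ j\notin\cC}\big(\nabla U(|\by_i-\by_j|)-\nabla U(|\bc-\by_j|)\big)\cdot(\by_i-\bc).
\end{split}
\]
The right side is at most $-cD+CD^2$, and the left side is $o(D)$. This contradiction proves \eqref{eq:core}.

By \eqref{eq:e} and \eqref{eq:core}, the total time spent in $\{\min r_{ij}\le2\delta\}$ is finite. Each crossing of the layer $\{\delta\le\min r_{ij}\le2\delta\}$ takes at least a fixed time, because $\dot\by$ is bounded there. Therefore $\min r_{ij}\ge\delta$ for large $t$.

For either type of core, $\by(t)$ thus stays in a compact set near which $H$ is $C^2$. The function $\nabla H(\by(t))$ is then Lipschitz in $t$ and square integrable, so it tends to zero. The assertions on $\Gamma$ follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:align}(b)]
Among the limit points of $\bv(t)$, choose $\bw$ with the largest number of distinct entries $\bw_i$. Divide the agents into groups according to the value of $\bw_i$. Suppose that $\bv(t)\not\to\bw$. Choose $\delta>0$ so small that distinct entries of $\bw$ are at least $4\delta$ apart, and that $\max_i|\bv_i(t)-\bw_i|>\delta$ at arbitrarily large times. There are then intervals $[s_n,t_n]$ with $s_n\to\infty$, on which $\max_i|\bv_i-\bw_i|\le\delta$, such that
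\[
\bv(s_n)\to\bw,\qquad\bv(t_n)\to\bw',\qquad\max_i|\bw_i'-\bw_i|=\delta.
\]

We show that the groups exchange almost no momentum during $[s_n,t_n]$. For $i,j$ in different groups put
\[
\psi_{ij}(t):=(\bx_i-\bx_j)\cdot\frac{\bw_i-\bw_j}{|\bw_i-\bw_j|}.
\]
Then $\dot\psi_{ij}\ge2\delta$ on $[s_n,t_n]$, and $r_{ij}\ge|\psi_{ij}|-b$ with $b:=2\tau\sup_{t,i}|\bv_i|$. Fix $\ell\ge1$. The set of $t\in[s_n,t_n]$ at which $|\psi_{ij}|\le\ell+b$ for some such pair has measure at most $C(\ell+b)$, where $C=C(N,\delta)$. On this set we estimate $\int\|\dot\bv\|$ by Cauchy-Schwarz and \eqref{eq:e}. Off this set, the force between $i$ and $j$ is at most $g(|\psi_{ij}|-b)$, whose time integral is at most $\delta^{-1}\int_\ell^\infty g$. Forces within a group $\cC$ cancel, so
\[
\Big|\sum_{i\in\cC}\big(\bv_i(t_n)-\bv_i(s_n)\big)\Big|\le C\Big(\frac{(\ell+b)\,e(s_n)}\tau\Big)^{1/2}+C\int_\ell^\infty g(r)\rd r.
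\]
Letting $n\to\infty$ and then $\ell\to\infty$, we find that $\bw'$ and $\bw$ have the same mean on each group. Since $\bw'\ne\bw$, the vector $\bw'$ is not constant on some group. Its entries from different groups are at least $2\delta$ apart. Hence $\bw'$ is a limit point with more distinct entries than $\bw$, a contradiction.
\end{proof}

\begin{remark}[{\bf The cusp of the Morse potential}]\label{rem:cusp}
For the Morse potential $U'$ is bounded and $\Delta U$ is bounded above. Hence the field \eqref{eq:yv} is bounded on bounded sets and its divergence is bounded below. Fix a time $T$ and a bounded set of data with $\min r_{ij}\ge\delta$. For $\epsilon<\delta$, a solution which ends in a collision before time $T$ spends a time $\gtrsim\epsilon$ in a bounded part of $\{\min r_{ij}<\epsilon\}$, whose volume is $O(\epsilon^d)$. By Liouville's formula and Fubini's theorem, the data of such solutions have measure $O(\epsilon^{d-1})$. So they form a null set if $d\ge2$.
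\end{remark}

\section{Energy decay for analytic potentials}\label{sec:rate}

We use the {\L}ojasiewicz inequality \cite{Lo}: if $H$ is real-analytic near a critical point $\bp$, then $|H-H(\bp)|\le C\|\nabla H\|^{1+\sigma}$ near $\bp$, for some $\sigma\in(0,1)$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Write $e=\frac12\|\bv\|^2+h$, where $h:=H(\by)-\cE_\infty$. Covering the compact set $\Gamma$ of Lemma \ref{lem:limit} by finitely many {\L}ojasiewicz neighborhoods, we obtain for large $t$
\begin{equation}\label{eq:loj}
|h|\le C\|\dot\bv\|^{1+\sigma}.
\end{equation}
We may assume that $e>0$, since otherwise $e$ and $\dot\bv$ vanish from some time on, and then so does $\bv$.

The virial $V:=\langle\bx,\bv\rangle$ tends to zero, and $\dot V=\|\bv\|^2+\langle\bx,\dot\bv\rangle$. Fix $R'>R$. By \eqref{eq:loj} and $\dot\bv\to0$, for large $t$,
\[
2e-\dot V=2h-\langle\bx,\dot\bv\rangle\le R'\|\dot\bv\|.
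\]
We apply the inequality $q^2\ge4q-4$ to $q=R'\|\dot\bv\|/e$. With $\lambda:=4\tau/R'^2$ it gives
\begin{equation}\label{eq:inverse}
\ddt\frac1e=\frac{\tau\|\dot\bv\|^2}{e^2}=\frac\lambda4q^2\ge\lambda(q-1)\ge\lambda\Big(1-\frac{\dot V}e\Big).
\end{equation}
Given $\epsilon>0$, take $t_0$ so large that \eqref{eq:inverse} and $|V|\le\epsilon$ hold for $t\ge t_0$. Since $1/e$ is nondecreasing, integration by parts yields
\[
\Big|\int_{t_0}^t\frac{\dot V}e\Big|\le\epsilon\Big(\frac1{e(t)}+\frac1{e(t_0)}\Big)+\epsilon\Big(\frac1{e(t)}-\frac1{e(t_0)}\Big)=\frac{2\epsilon}{e(t)}.
\]
Integrating \eqref{eq:inverse}, we get $(1+2\lambda\epsilon)/e(t)\ge\lambda(t-t_0)$. The first bound in \eqref{eq:rate} follows as $\epsilon\to0$ and $R'\to R$.

Next, by \eqref{eq:loj} and H\"older's inequality,
\[
\int_T^{2T}|h|\rd t\le CT^{\frac{1-\sigma}2}e(T)^{\frac{1+\sigma}2}\le CT^{-\sigma}.
\]
As $\|\bv\|^2=2e-2h$, this gives the second bound. Finally, if $\Gamma$ consists of local minimizers, then $h\ge0$ for large $t$, and so $\|\bv\|^2\le2e$.
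\end{proof}

\section{Equilibria of generic attractive-repulsive potentials}\label{sec:generic}

Generic nondegeneracy has been studied in formation control, where each interacting pair has its own potential \cite{CBB}. Here all pairs share one potential, so pairs at equal distances cannot be perturbed independently. With $\by_{ij}=\by_i-\by_j$ and $s_{ij}=|\by_{ij}|^2$, we have
\begin{equation}\label{eq:hess}
\begin{split}
DH(\by)\bh&=\frac1{N^2}\sum_{i<j}\phi(s_{ij})\,\by_{ij}\cdot\bh_{ij},\\
D^2H(\by)[\bh,\bh]&=\frac1{N^2}\sum_{i<j}\Big(\phi(s_{ij})|\bh_{ij}|^2+2\phi'(s_{ij})(\by_{ij}\cdot\bh_{ij})^2\Big).
\end{split}
\end{equation}

\begin{lemma}[{\bf Flat equilibria buckle}]\label{lem:flat}
Let $N>d$ and let $U$ be smooth and attractive-repulsive. Every equilibrium which does not span $\R^d$ is unstable.
\end{lemma}

\begin{proof}
Let $\bn$ be a unit vector orthogonal to all $\bp_i$. Let $\bh^k\in\X$ displace the $k$th agent by $\bn$ relative to the others. The relation $DH(\bp)\bp=0$ says that $\sum_{i<j}\phi(s_{ij})s_{ij}=0$. Therefore
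\[
\sum_kD^2H(\bp)[\bh^k,\bh^k]=\frac2{N^2}\sum_{i<j}\phi(s_{ij})=\frac2{N^2}\sum_{i<j}\phi(s_{ij})\Big(1-\frac{s_{ij}}{r_0^2}\Big).
\]
By \eqref{eq:well} the last sum is negative unless all distances equal $r_0$. In that case $\bp$ would be a regular simplex, of dimension $N-1\ge d$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Let $\mathcal P$ be the space of polynomials of degree less than $N(N-1)$, and let $H_P$ be the energy associated with $U_P$. By Hermite interpolation, the values of $\chi P$ and $(\chi P)'$ can be prescribed freely at any $\binom N2$ distinct points.

We use standard facts on semialgebraic sets \cite{BCR}. Choose a semialgebraic subset of $\X$ containing exactly one configuration from each congruence class; the Gram-Schmidt process provides one. If the core is repulsive, discard configurations with collisions. Partition this set into finitely many smooth manifolds $S$, on each of which the following are constant: the pattern of equalities among the $s_{ij}$, the dimension of the span of the configuration, and the rank of the map $\by\mapsto(s_{ij})$. This map is injective on $S$, hence an immersion.

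Fix $S$. Let $s_1,\dots,s_m$ be the distinct squared distances, regarded as functions on $S$, and let $n_1,\dots,n_m$ be their multiplicities. Then
\[
\mathrm d(H_P|_S)=\frac1{2N^2}\sum_ln_l\,\phi_P(s_l)\,\mathrm ds_l .
\]
The $\mathrm ds_l$ span $T^*_\by S$, so the affine map $P\mapsto\mathrm d(H_P|_S)(\by)$ is onto $T_\by^*S$. Consequently
\[
Z:=\{(\by,P)\in S\times\mathcal P:\ \mathrm d(H_P|_S)(\by)=0\}
\]
is a smooth affine bundle over $S$, and $\dim Z=\dim\mathcal P$. It contains every pair $(\by,P)$ such that $\by\in S$ is an equilibrium of $H_P$. By Sard's theorem, almost every $P$ is a regular value of the projection $Z\to\mathcal P$. Its preimage is then discrete, hence countable.

Now suppose that the configurations in $S$ span $\R^d$, and fix $\by\in S$. The form
\[
B(\bh):=\sum_{i<j}(\by_{ij}\cdot\bh_{ij})^2
\]
is positive definite on $\cN_\by$. Indeed, the Gram matrix of a centered configuration is a linear function of the $s_{ij}$. So $B(\bh)=0$ implies $\by_i\cdot\bh_j+\bh_i\cdot\by_j=0$ for all $i,j$. As the $\by_i$ span $\R^d$, this forces $\bh=\Omega\by$ with $\Omega$ antisymmetric.

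Choose $P_\by\in\mathcal P$ with $\chi P_\by=0$ and $(\chi P_\by)'=1$ at every $s_l(\by)$. Adding $\lambda P_\by$ to $P$ preserves the fiber of $Z$ over $\by$, and by \eqref{eq:hess} it adds $2\lambda B/N^2$ to the Hessian. So the determinant of $D^2H_P(\by)$ on $\cN_\by$ is a polynomial on the fiber which does not vanish identically. By Fubini's theorem its zero set is null in $Z$, and the projection of this set is null in $\mathcal P$.

Thus for almost every $P$ there are at most countably many classes of equilibria, and each spanning equilibrium has an invertible Hessian on $\cN_\by$. Such an equilibrium is unstable or a crystal. Lemma \ref{lem:flat} covers the remaining ones.
\end{proof}

\section{Reduction to rigid motion}\label{sec:rigid}

In this section and the next, Assumption \ref{ass:nd} holds. We need two classical facts on a $C^\infty$ system $\dot\zeta=F(\zeta)$ with $F(0)=0$; see \cite[Chapter 5]{SSTC} and \cite{Fe}.

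\smallskip\noindent{\bf (F1)} If $DF(0)$ has an eigenvalue with positive real part, then the points whose forward orbits stay in a small enough neighborhood of $0$ lie on a $C^1$ manifold of positive codimension.

\noindent{\bf (F2)} If it has no such eigenvalue, there is a locally invariant $C^6$ center manifold $\mathcal W$, tangent at $0$ to the center subspace. The projection $\pi$ along the strong stable foliation is a $C^1$ submersion from a neighborhood of $0$ onto $\mathcal W$. It fixes $\mathcal W$ and maps solutions to solutions. Every solution which stays in this neighborhood satisfies $|\zeta(t)-\pi\zeta(t)|\le C\re^{-ct}$.

\subsection{A rotating frame}
Consider a cohesive solution. The image of its limit set $\Gamma$ under $\by\mapsto(s_{ij})$ is connected and countable, hence a point. Since $\Gamma$ is connected, it lies in a single orbit $\cO=SO(d)\bp$. There are countably many orbits of equilibria, so we may fix $\bp$ and consider only the solutions which approach $\cO$.

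We separate the drift along $\cO$ from the transverse motion, as in \cite{Kr}. Write $\cT=\cT_\bp$, $\cN=\cN_\bp$, with orthogonal projections $\PT,\PN$. Choose a subspace $\mathfrak m\subset\mathfrak{so}(d)$ which is mapped bijectively onto $\cT$ by $\Omega\mapsto\Omega\bp$. We look for solutions of the form
\begin{equation}\label{eq:frame}
\by=Q(\bp+\bz),\qquad\bv=Q\bw,\qquad\dot Q=Q\Omega,\qquad\bz\in\cN,\quad\Omega\in\mathfrak m.
\end{equation}
With $\ba:=-\nabla H(\bp+\bz)$, the system \eqref{eq:yv} becomes
\[
\dot\bz+\Omega(\bp+\bz)=\bw+\tau\ba,\qquad\dot\bw+\Omega\bw=\ba.
\]
Split $\bw=\xi+\eta\in\cT\oplus\cN$. The $\cT$-component of the first equation is
\begin{equation}\label{eq:Omega}
\Omega\bp+\PT\Omega\bz=\xi+\tau\PT\ba.
\end{equation}
For small $\bz$ it determines $\Omega$ as a smooth function of $\zeta:=(\bz,\bw)$, vanishing at $0$. We are left with the smooth autonomous system
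\begin{equation}\label{eq:reduced}
\dot\bz=\eta+\PN(\tau\ba-\Omega\bz),\qquad\dot\eta=\PN(\ba-\Omega\bw),\qquad\dot\xi=\PT(\ba-\Omega\bw).
\end{equation}
By the tubular neighborhood theorem, every $\by$ near $\cO$ has the form $Q(\bp+\bz)$, and $\|\bz\|=\dist(\by,\cO)$ as long as $\bz$ is small. By uniqueness, each of our solutions is therefore given for large $t$ by \eqref{eq:frame} and \eqref{eq:reduced}, with $\zeta(t)\to0$.

\begin{lemma}[{\bf Transfer of null sets}]\label{lem:null}
Let $\mathcal B$ be a family of solutions approaching $\cO\times\{0\}$ which is invariant under rotations and forward time shifts. Suppose that for some $\epsilon>0$ the following set is null: all $(\bz,\bw)\in\cN\times\X$ such that the solution starting at $(\by,\bv)=(\bp+\bz,\bw)$ belongs to $\mathcal B$ and has $|\zeta(t)|<\epsilon$ for all $t\ge0$. Then the initial data of $\mathcal B$ form a null set.
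\end{lemma}

\begin{proof}
We may decrease $\epsilon$. The maps $(A,\bz,\bw)\mapsto Q_0\re^A(\bp+\bz,\bw)$, with $A\in\mathfrak m$, are smooth maps between spaces of equal dimension. Finitely many choices of $Q_0$ suffice to cover the $\epsilon$-neighborhood of $\cO\times\{0\}$. By rotation invariance, the members of $\mathcal B$ which stay in this neighborhood start in a null set. Every member of $\mathcal B$ reaches that set at some integer time, and the flow maps are local diffeomorphisms.
\end{proof}

Rotation invariance of $H$ gives $\langle\ba,A\bp\rangle=-\langle\ba,A\bz\rangle$ for all $A\in\mathfrak{so}(d)$, so that
\begin{equation}\label{eq:aT}
\PT\ba=O(\|\bz\|^2).
\end{equation}
With $K=D^2H(\bp)|_\cN$, the linearization of \eqref{eq:reduced} is $\dot\bz=\eta-\tau K\bz$, $\dot\eta=-K\bz$, $\dot\xi=0$. Each eigenvalue $\mu$ of $K$ contributes the roots of $\lambda^2+\tau\mu\lambda+\mu=0$. If $\mu<0$, one root is positive. By (F1) and Lemma \ref{lem:null}, the orbit of an unstable equilibrium attracts only a null set of data.

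\subsection{Slow motion of a crystal}
Now let $\bp$ be a crystal. All the roots above have negative real part, so the center subspace is $\cT$. The center manifold $\mathcal W$ is a graph $(\bz,\eta)=O(\|\xi\|^2)$. Since $\bp$ spans $\R^d$, we have $\mathfrak m=\mathfrak{so}(d)$, and $\xi=A\bp$ for a unique antisymmetric $A$. We use $A$ as a coordinate on $\mathcal W$ and abbreviate $O(|A|^k)$ by $O_k$.

\begin{lemma}[{\bf The damped Euler equation}]\label{lem:slow}
Put $\bb:=\PN A^2\bp$. On $\mathcal W$,
\begin{equation}\label{eq:slaved}
\Omega=A+O_3,\qquad\ba=\bb+O_3,\qquad\eta=-\tau\bb+O_3,
\end{equation}
and
\begin{equation}\label{eq:slow}
\dot A\bp=-\PT A^2\bp+\tau\PT A\bb+O_4.
\end{equation}
Every small nonzero solution on $\mathcal W$ satisfies $|A(t)|\asymp t^{-1/2}$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We have $\bz,\eta,\ba=O_2$, and $\PT\ba=O_4$ by \eqref{eq:aT}. Then \eqref{eq:Omega} gives $\Omega=A+O_3$, whence
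\begin{equation}\label{eq:Omw}
\Omega\bw=A^2\bp+A\eta+O_4.
\end{equation}
Thus $\dot\xi=O_2$, and $\dot\bz,\dot\eta=O_3$ by the chain rule. The second equation of \eqref{eq:reduced} now gives $\ba=\bb+O_3$. The first gives $\eta=-\tau\bb+O_3$. The third gives \eqref{eq:slow}.

Since $\bp\in\cN$, we have $\langle\bb,\bp\rangle=\langle A^2\bp,\bp\rangle=-\|A\bp\|^2$. Hence $\|\bb\|\asymp|A|^2$. On $\mathcal W$ the excess energy $e=\cE-H(\bp)$ satisfies
\begin{equation}\label{eq:eW}
e=\tfrac12\|A\bp\|^2+O_4,\qquad\dot e=-\tau\|\ba\|^2 .
\end{equation}
Therefore $-\dot e\asymp e^2$, and $|A|^2\asymp e\asymp1/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mill}(a)]
The set $\pi^{-1}(0)$ has codimension $d(d-1)/2\ge1$. By Lemma \ref{lem:null} we may discard the solutions which enter it. Any other solution approaching $\cO$ is exponentially close to a nonzero solution $A(t)$ on $\mathcal W$. By Lemma \ref{lem:slow},
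\begin{equation}\label{eq:rigid}
\bv=QA\bp+O(t^{-1}),\qquad\bx=\by-\tau\bv=Q\re^{-\tau A}\bp+O(t^{-1}),\qquad Q^{-1}\dot Q=A+O(t^{-3/2}).
\end{equation}
This proves (a), with the rotations $Q\re^{-\tau A}$ and with $W=QAQ^{-1}$.
\end{proof}

\section{The angular velocity of the mill}\label{sec:mill}

\subsection{Two dimensions}
\begin{proof}[Proof of Theorem \ref{thm:mill}(b)]
Write $A=\ri\omega$ and $Q=\re^{\ri\vartheta}$, and let $R=\|\bp\|$. Here $A^2\bp=-\omega^2\bp\in\cN$. So \eqref{eq:slow} gives $\dot\omega=O_3$, and therefore $\dot\eta=O_4$. By \eqref{eq:slaved}, $A\eta=\tau\omega^3\ri\bp+O_4$, and $\ri\bp\in\cT$. Using \eqref{eq:reduced} and \eqref{eq:Omw}, we gain one order in the expansion of $\ba$:
\[
\ba=\PT\ba+\dot\eta+\PN\Omega\bw=-\omega^2\bp+O_4.
\]
Now \eqref{eq:eW} yields
\[
\ddt\frac1e=\frac{4\tau}{R^2}+O(\omega^2)=\frac{4\tau}{R^2}+O(t^{-1}),\qquad\text{so}\qquad\frac1e=\frac{4\tau t}{R^2}+O(\ln t).
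\]
Since $\omega$ never vanishes, $\omega=\pm(2\tau t)^{-1/2}+O(t^{-3/2}\ln t)$ with a fixed sign. By \eqref{eq:rigid} the same expansion holds for $\dot\vartheta$, and hence
\[
\vartheta(t)=\vartheta_0\pm\sqrt{2t/\tau}+O(t^{-1/2}\ln t).
\]
We insert this in \eqref{eq:rigid} and replace $\bp$ by $\re^{\ri\vartheta_0}\bp$.
\end{proof}

\subsection{Three dimensions: the form of the damping}
Choose axes in which
\[
J:=\frac1N\sum_i\bp_i\bp_i^\top=\operatorname{diag}(J_1,J_2,J_3),\qquad0<J_1\le J_2\le J_3.
\]
The inertia tensor $I=\tr J-J$ has entries $I_1\ge I_2\ge I_3$. Write $A\bp_i=\omega\times\bp_i$ and $\bm=I\omega$. The angular momentum $\bL(\bh):=\frac1N\sum_i\bp_i\times\bh_i$ vanishes on $\cN$, and
\[
\bL(A\bp)=\bm,\qquad\bL(A^2\bp)=\omega\times\bm.
\]
It remains to compute $\bL(A\bb)$. We have $\bb=B\bp$ for a matrix $B$ whose symmetric part is $A^2=\omega\omega^\top-|\omega|^2$. The condition $\bb\in\cN$ says that $M:=BJ=\frac1N\sum_i\bb_i\bp_i^\top$ is symmetric. Therefore
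\[
M_{jk}=\frac{2J_jJ_k}{J_j+J_k}(A^2)_{jk},\qquad\bL(A\bb)=\frac1N\sum_i\bp_i\times(\omega\times\bb_i)=(\tr M-M)\omega.
\]
The first component of this vector is
\[
-\omega_1\Big(I_1\omega_1^2+\Big(J_3+\frac{2J_1J_2}{J_1+J_2}\Big)\omega_2^2+\Big(J_2+\frac{2J_1J_3}{J_1+J_3}\Big)\omega_3^2\Big)
=-m_1\sum_k\big(1+(J_1-J_k)\theta_k\big)\omega_k^2,
\]
where $\theta_k:=I_kJ_k/(I_1I_2I_3)$. The other components follow by permuting indices. Applying $\bL$ to \eqref{eq:slow}, we obtain
\begin{equation}\label{eq:top}
\begin{gathered}
\dot\bm=\bm\times\omega-\tau\big(\alpha(\omega)+\Theta(\omega)J\big)\bm+O(|\bm|^4),\\
\alpha(\omega):=\sum_k(1-J_k\theta_k)\omega_k^2,\qquad\Theta(\omega):=\sum_k\theta_k\omega_k^2.
\end{gathered}
\end{equation}
Both forms are positive definite, since for instance $J_1\theta_1=J_1^2/\big((J_1+J_2)(J_1+J_3)\big)<1$. The vector field is $C^4$, so the derivative of the remainder is $O(|\bm|^3)$.

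\subsection{Three dimensions: selection of the axis}
Write $\bm=s\bu$ with $s>0$ and $|\bu|=1$. Let $E$ be the eigenspace of $I$ for its largest eigenvalue $I_1$.

\begin{proposition}[{\bf The major axis is selected}]\label{prop:axis}
There is $\mu\in(0,1)$ such that, for almost every small initial value, the solution of \eqref{eq:top} satisfies $\dist(\bu,E)\le Cs^{\mu/2}$ and $2\tau t|\omega|^2\to1$.
\end{proposition}

\begin{proof}
Put $\nu=I^{-1}\bu$, so that $\omega=s\nu$. From now on $\alpha$ and $\Theta$ are evaluated at $\nu$. With $\overline J:=\bu\cdot J\bu$ and $\Lambda:=\alpha+\Theta\overline J>0$, equation \eqref{eq:top} becomes
\begin{equation}\label{eq:polar}
\dot s=-\tau s^3\Lambda+O(s^4),\qquad\dot\bu=s\,\bu\times\nu-\tau s^2\Theta\,(J-\overline J)\bu+O(s^3).
\end{equation}
We work in a small ball, where $s$ is strictly decreasing and $s\asymp t^{-1/2}$. The flow is denoted by $\Psi_t$.

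\smallskip
{\bf Step (i). An almost monotone quantity.} Since $I_j^{-1}-I_k^{-1}=(J_j-J_k)/(I_jI_k)$, we get from \eqref{eq:polar}
\begin{equation}\label{eq:lyap}
\ddt(\bu\cdot\nu)=-2\tau s^2G+O(s^3),\qquad G(\bu):=\Theta\sum_{j<k}\frac{(J_j-J_k)^2}{I_jI_k}u_j^2u_k^2\ge0.
\end{equation}
The function $G$ vanishes exactly at the eigenvectors of $J$. As $\int s^3\rd t<\infty$, the quantity $\bu\cdot\nu$ converges and $\int s^2G\rd t<\infty$. As $\int s^2\rd t=\infty$, some limit point of $\bu$ is an eigenvector. So for some $n\in\{1,2,3\}$,
\[
\kappa:=\bu\cdot\nu-I_n^{-1}\longrightarrow0.
\]
We claim that for $\mu\in(0,1)$,
\begin{equation}\label{eq:kappa}
\text{if }\ 2G\ge\mu\Lambda\kappa\ \text{ near the level set }\{\kappa=0\},\ \text{ then }\ |\kappa|\le Cs^\mu.
\end{equation}
Indeed, \eqref{eq:polar} and \eqref{eq:lyap} then give $\ddt(s^{-\mu}\kappa)\le Cs^{3-\mu}$ for large $t$. The right side is integrable, so $\kappa\le Cs^\mu$. Also $\dot\kappa\le Cs^3$ and $\kappa\to0$, so $\kappa\ge-C\int_t^\infty s^3\ge-Cs$.

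\smallskip
{\bf Step (ii). The Jacobian.} The Euler term in \eqref{eq:top} is divergence free. The divergence of the whole field is $-\tau s^2D(\bu)+O(s^3)$, where
\[
D:=3\alpha+\Theta\tr J+2|\nu|^2.
\]
At a unit eigenvector of $J$ with eigenvalue $J_n$,
\begin{equation}\label{eq:onaxis}
\Lambda=|\nu|^2=I_n^{-2},\qquad\Theta=\theta_n\Lambda,\qquad D=(5+\gamma_n)\Lambda,\qquad\gamma_n:=\theta_n(\tr J-3J_n).
\end{equation}
These eigenvectors are the only zeros of $G$ near $\{\kappa=0\}$. By compactness, for each $\epsilon>0$ we have $|D-(5+\gamma_n)\Lambda|\le\epsilon+C_\epsilon G$ there. Liouville's formula and \eqref{eq:polar} give
\[
\ddt\ln\frac{\det\nabla\Psi_t}{s^{5+\gamma_n}}=-\tau s^2\big(D-(5+\gamma_n)\Lambda\big)+O(s^3).
\]
Since $\int s^2G\rd t<\infty$, the integral of the right side is $o(\ln t)$. Hence
\begin{equation}\label{eq:jac}
\det\nabla\Psi_t=s(t)^{5+\gamma_n+o(1)}.
\end{equation}

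\smallskip
{\bf Step (iii). A volume bound.} We use a density argument in the spirit of \cite{Ra}. Let $f\ge0$ be integrable on our ball. Since $s$ is strictly decreasing, each nonzero point has a neighborhood whose images under $\Psi_t$, $t\in\mathbb N$, are pairwise disjoint. The integral of $\sum_{t\in\mathbb N}(f\circ\Psi_t)\det\nabla\Psi_t$ over this neighborhood is at most $\int f$. So the series converges almost everywhere. On the other hand $\sum_{t\in\mathbb N}s(t)^2=\infty$. In view of \eqref{eq:jac}, for any $\gamma'>\gamma_n$, the solutions with limit index $n$ and
\begin{equation}\label{eq:forbidden}
f(\bm(t))\gtrsim s(t)^{-3-\gamma'}\quad\text{for large }t
\end{equation}
start in a null set.

\smallskip
{\bf Step (iv). The minor and the middle axis.} Suppose that $J_n=J_3>J_1$. Then $\gamma_n<0$. The function $f=s^{-3-\gamma_n/2}$ is integrable and satisfies \eqref{eq:forbidden} with $\gamma'=\gamma_n/2$. So this case occurs only for a null set of data.

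Suppose next that $n=2$ and $J_1<J_2<J_3$. Then
\[
\kappa=\frac{J_3-J_2}{I_2I_3}u_3^2-\frac{J_2-J_1}{I_1I_2}u_1^2,\qquad G\ge\Theta\,(J_3-J_2)\,u_2^2\,\max\{\kappa,0\}.
\]
Set
\[
\mu:=\theta_2(J_3-J_2)=\frac{J_2(J_3-J_2)}{(J_1+J_2)(J_2+J_3)}\in(0,1).
\]
At the two points $(0,\pm1,0)$ we have $\Theta(J_3-J_2)u_2^2=\mu\Lambda$ by \eqref{eq:onaxis}. So $2G\ge\mu\Lambda\kappa$ near them. The same inequality holds near all other points of $\{\kappa=0\}$, because $G>0$ there. By \eqref{eq:kappa}, $|\kappa|\le Cs^\mu$.

Since $\kappa$ is a product of two independent linear forms in $\bu$, the function $f=s^{-3+\epsilon}|\kappa|^{-1+\epsilon}$ is integrable for $0<\epsilon<1$. It satisfies \eqref{eq:forbidden} with $\gamma'=\mu(1-\epsilon)-\epsilon$. For small $\epsilon$ this exceeds $\gamma_2=\mu-\theta_2(J_2-J_1)$. So this case, too, occurs only for a null set.

\smallskip
{\bf Step (v). The major axis.} For almost all data we are left with $J_n=J_1$. Then $\{\kappa=0\}$ is the unit sphere of $E$, and near it $G\asymp\kappa\asymp\dist(\bu,E)^2$. Thus \eqref{eq:kappa} applies with a small $\mu>0$ and gives $\dist(\bu,E)\le Cs^{\mu/2}$. By \eqref{eq:onaxis}, both $\Lambda$ and $|\nu|^2$ tend to $I_1^{-2}$. Then $\ddt s^{-2}\to2\tau I_1^{-2}$ by \eqref{eq:polar}, and $2\tau t|\omega|^2=2\tau ts^2|\nu|^2\to1$.
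\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mill}(c)]
The preimage of a null set under the submersion $\pi$ is null. By Lemma \ref{lem:null} we may therefore assume that the solution on $\mathcal W$ which shadows ours is as in Proposition \ref{prop:axis}. By \eqref{eq:rigid} and \eqref{eq:polar},
\[
Q^{-1}\ddt(Q\bu)=s\,\nu\times\bu+\dot\bu+O(s^3)=-\tau s^2\Theta\,(J-\overline J)\bu+O(s^3)=O(s^{2+\mu/2}).
\]
This is integrable, so $Q\bu$ converges to a unit vector $\bn$. Since $\bu$ approaches $E$, we have $\omega/|\omega|-\bu\to0$, and hence $\sqrt{2\tau t}\,Q\omega\to\bn$. By \eqref{eq:rigid},
\[
\bv_j=(Q\omega)\times\bx_j+O(t^{-1}),\qquad\frac1N\sum_j|\bn\times\bx_j|^2=\bu\cdot I\bu+o(1)\longrightarrow I_1.\qedhere
\]
\end{proof}

\section{Alignment in the hydrodynamic description}\label{sec:hydro}

\begin{proof}[Proof of Theorem \ref{thm:hydro}]
Let $\bx(t,\cdot)$ be the flow map of $\bu$ on the support of $\rho_0$, and let $\bv=\dot\bx$. We normalize the center of mass and the mean velocity to zero. Then \eqref{eq:yv}, \eqref{eq:energy} and \eqref{eq:e} hold in the Hilbert space $L^2(\rho_0)$, with
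\[
H(\by)=\frac12\iint U(|\by(z)-\by(z')|)\rd\rho_0(z)\rd\rho_0(z').
\]
Regard $\delta\bx=\bx(t,z)-\bx(t,z')$ and $\delta\bv=\bv(t,z)-\bv(t,z')$ as random variables under $\rho_0\otimes\rho_0$. The energy bounds the expectations of $|\delta\bv|^2$ and of $U(|\delta\bx+\tau\delta\bv|)$. Since $U$ is confining and bounded below, the family $\{\delta\bx(t)\}_{t\ge0}$ is tight. As in \eqref{eq:taylor}, we have pointwise
\[
\ell|\delta\bv(t)|\le|\delta\bx(t)|+|\delta\bx(t+\ell)|+\ell^{3/2}\Big(\int_t^\infty|\delta\dot\bv|^2\Big)^{1/2}.
\]
For fixed $\ell$ the last term tends to zero in $L^2$. Taking $\ell$ large, we conclude that $\delta\bv(t)\to0$ in probability. Being bounded in $L^2$, it tends to zero in $L^q$ for $q<2$. The first assertion follows from Jensen's inequality.

If $U\ge ar^2-b$, then $H(\by)\ge a\|\by\|^2-b/2$. So $\|\bx\|,\|\bv\|\le M$, where $M$ depends only on $a,b,\tau$ and $\cE(0)$. Then \eqref{eq:taylor} gives $\|\bv\|\to0$. Moreover,
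\[
\ddt\big(\|\bv\|^2\langle\bx,\bv\rangle\big)\ge\|\bv\|^4-3M\|\bv\|^2\|\dot\bv\|\ge\tfrac12\|\bv\|^4-\tfrac92M^2\|\dot\bv\|^2.
\]
Integrating and using \eqref{eq:energy}, we obtain
\[
\int_0^\infty\|\bv\|^4\rd t\le4M^4+\frac{9M^2}\tau\Big(\cE(0)+\frac b2\Big),
\]
which is \eqref{eq:L4}. The same computation applies to \eqref{eq:AT} and does not involve $N$.
\end{proof}

\end{document}
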